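\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{corollaryletter}[theoremletter]{Corollary}
\newtheorem{propositionletter}[theoremletter]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ind}{\operatorname{ind}}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}

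\title{Integrable orbit equivalence rigidity of lamplighters\\ over groups of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A measure equivalence coupling has an index, which equals $1$ when the coupling comes from an orbit equivalence. Between infinite amenable groups, every index occurs. We show that, for lamplighters, integrability of the cocycles leaves a single possibility. If all four groups have polynomial growth, the lamps are non-trivial and the bases are not virtually cyclic, then the index of an integrable coupling between $N\wr G$ and $M\wr H$ is determined by the orders, or the growth degrees, of $N$ and $M$. It follows that commensurable amenable groups need not be integrably orbit equivalent. We also classify these wreath products up to integrable orbit equivalence when the lamps are virtually abelian. In the opposite direction, we prove that $\Z/2\Z\wr\Z^2$ and $\Z/3\Z\wr\Z^2$ are $L^p$ measure equivalent for all $p<\infty$, with an index that is necessarily irrational.
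\end{abstract}

{\small\noindent\textbf{MSC-classification:} Primary 37A20; Secondary 20F65, 20E22.}

\tableofcontents

\section{Introduction}

By the theorem of Ornstein and Weiss~\cite{OW80}, all infinite countable amenable groups are orbit equivalent. Geometry reappears when the groups are finitely generated and the cocycles are required to be integrable. Integrable measure equivalence preserves volume growth and, for groups of polynomial growth, the asymptotic cone~\cite{Aus16}. It also preserves the isoperimetric profile~\cite{DKLMT22}. Quantitative orbit equivalences have been constructed for nilpotent groups~\cite{DLT25}, and for wreath products and their relatives~\cite{DKLMT22,CD26}.

\smallskip

The invariants just listed do not change when one passes to a finite-index subgroup. They therefore say nothing about the following problem, which, to our knowledge, has remained open.

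\begin{question}\label{q:main}
Are two $L^1$ measure equivalent amenable groups always $L^1$ orbit equivalent? Is this true at least for commensurable groups?
\end{question}

Without amenability the answer is negative, as free groups show~\cite{Gab00}. For groups of polynomial growth it is positive, by~\cite{Aus16,DLT25}. For bounded cocycles, the question amounts to comparing quasi-isometries with biLipschitz equivalences. Counterexamples were found among lamplighters with finite lamps by Dymarz~\cite{Dym10} and by Genevois and Tessera~\cite{GT24}, among lamplighters with lamps of polynomial growth by Dumoncel~\cite{Dum25}, and recently among nilpotent groups by Burago~\cite{Bur26}. Such an obstruction need not survive when the cocycles are merely integrable: Burago's groups are $L^1$ orbit equivalent, by~\cite{DLT25}.

\smallskip

We answer Question~\ref{q:main} negatively. For a non-trivial finitely generated group $N$ of polynomial growth, set
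\[
\delta(N)=\begin{cases}\log|N| & \text{if $N$ is finite,}\\ \text{the growth degree of $N$} & \text{if $N$ is infinite.}\end{cases}
\]
The index of a coupling is defined in Section~\ref{s:couplings}. It extends the index of a subgroup.

\begin{theoremletter}\label{thm:A}
Let $N,M,G,H$ be finitely generated groups of polynomial growth. Assume that $N$ and $M$ are non-trivial, and that $G$ and $H$ are not virtually cyclic. If $\Omega$ is an $L^1$ coupling from $N\wr G$ to $M\wr H$, then:
\begin{enumerate}[label=(\roman*)]
\item $N$ and $M$ are both finite or both infinite, and $\Omega$ has index $\frac{\delta(M)}{\delta(N)}$;
\item $G$ and $H$ are $L^1$ measure equivalent.
\end{enumerate}
\end{theoremletter}

\begin{corollaryletter}\label{cor:B}
Let $N,M,G,H$ be as in Theorem~\ref{thm:A}. If finite-index subgroups $\Gamma_1\le N\wr G$ and $\Lambda_1\le M\wr H$ are $L^1$ orbit equivalent, then
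\[
\frac{[N\wr G:\Gamma_1]}{[M\wr H:\Lambda_1]}=\frac{\delta(M)}{\delta(N)}.
\]
In particular, $N\wr G$ is not $L^1$ orbit equivalent to any of its proper finite-index subgroups.
\end{corollaryletter}

For example, the torsion-free metabelian group $\Z\wr\Z^2$ is not $L^1$ orbit equivalent to its index-two subgroup $\Z^2\wr\Z^2$.

\medskip

\noindent\textbf{Classification up to integrable orbit equivalence.} The Carnot group of a group of polynomial growth is the graded nilpotent Lie group that underlies its asymptotic cone. Together with known constructions, Theorem~\ref{thm:A} gives a complete list of invariants.

\begin{theoremletter}\label{thm:C}
Let $N,M,G,H$ be as in Theorem~\ref{thm:A}, with $N$ and $M$ virtually abelian. Then $N\wr G$ and $M\wr H$ are $L^1$ orbit equivalent if and only if the following two conditions hold:
\begin{enumerate}[label=(\roman*)]
\item $N$ and $M$ are finite of the same order, or infinite of the same growth degree;
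\item $G$ and $H$ have isomorphic Carnot groups.
\end{enumerate}
\end{theoremletter}

\noindent\textbf{Irrational indices.} For finite groups $F,F'$ and $d\ge2$, the groups $F\wr\Z^d$ and $F'\wr\Z^d$ are quasi-isometric only when $|F|$ and $|F'|$ are powers of a common integer~\cite{GT24}. This arithmetic condition turns out to be specific to bounded cocycles.

\begin{theoremletter}\label{thm:D}
Let $F,F'$ be non-trivial finite groups and let $d\ge2$. There is a coupling from $F\wr\Z^d$ to $F'\wr\Z^d$ which is $L^p$ for every $p<\infty$.
\end{theoremletter}

So, for $1\le p<\infty$, these groups are always $L^p$ measure equivalent, and they are $L^p$ orbit equivalent only if $|F|=|F'|$. Every integrable coupling from $\Z/2\Z\wr\Z^2$ to $\Z/3\Z\wr\Z^2$ has index $\log3/\log2$. By Corollary~\ref{cor:B}, these two groups do not even have $L^1$ orbit equivalent finite-index subgroups.

\medskip

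\noindent\textbf{The integrability threshold.} The exponent $1$ in Theorem~\ref{thm:A} cannot be lowered.

\begin{propositionletter}\label{prop:E}
Let $F$ be a non-trivial finite group, $d\ge2$ and $p>0$. Then $F\wr\Z^d$ and $(F\wr\Z^d)\times F$ are $L^p$ orbit equivalent if and only if $p<1$.
\end{propositionletter}

\noindent\textbf{Strategy and sources.} We follow the idea by which Dumoncel~\cite{Dum25} determines the scaling factor of a quasi-isometry. The colourings supported in a finite set $S$ form a group of size $\delta(N)|S|$. A map that respects the lamplighter structure sends them to colourings supported near the image of $S$. Comparing sizes gives an inequality, and the inverse map gives the opposite one. For finite lamps, this count goes back to~\cite{GT24}.

Those papers start from the fact that quasi-isometries preserve the leaves, that is, the cosets of the base group. The proofs of this fact need bounded cocycles. We replace it with a dichotomy: under an integrable cocycle, a leaf is either sent to a leaf, injectively, or it is strongly compressed. We then compare sizes through an entropy inequality, in which the compressed leaves are negligible.

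The dichotomy uses the drift of cocycles as in~\cite{Aus16,Can15}, and limit colourings as in~\cite{KV83}. The entropy estimate is close to Erschler's lower bound for F\o lner functions~\cite{Ers03}. Theorem~\ref{thm:D} combines the local change of base of Dodis, P\u{a}tra\c{s}cu and Thorup~\cite{DPT10} with a correction at all scales, in the spirit of~\cite{KS79} and of the tilings of~\cite{DKLMT22}.

\medskip

\noindent\textbf{Plan of the paper.} Section~\ref{s:prelim} collects facts on nilpotent groups and couplings. Section~\ref{s:leaves} studies the images of leaves, and Theorem~\ref{thm:A} is proved in Section~\ref{s:proof}. The other statements are proved in Section~\ref{s:appl}. Section~\ref{s:questions} lists some remaining problems.

\section{Nilpotent groups and integrable couplings}\label{s:prelim}

\subsection{Notations}

Each finitely generated group $G$ comes with a finite symmetric generating set. We write $|g|$ for the word length and $B_G(r)$ for the ball of radius $r$ around the identity. Statements about measure spaces hold up to null sets.

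A group $G$ of polynomial growth has a torsion-free nilpotent subgroup of finite index~\cite{Gro81}. Moreover, $|B_G(r)|/r^{\deg G}$ has a positive finite limit, where $\deg G$ is the growth degree~\cite{Pan83}.

\subsection{Nilpotent groups}

Let $G$ be finitely generated, torsion-free and nilpotent. We denote by $\pi_G\colon G\to\R^k$ a homomorphism that identifies the abelianisation of $G$ modulo torsion with a lattice. We scale it so that it is $1$-Lipschitz. If $G$ is not cyclic, then $k\ge2$.

Write the Mal'cev Lie algebra of $G$ as $V_1\oplus\dots\oplus V_s$, where $V_j\oplus\dots\oplus V_s$ is the $j$-th term of the lower central series. Let $g_j$ be the $V_j$-component of $\log g$. By~\cite{Gui73},
\begin{equation}\label{eq:gui}
|g|\asymp\max_j\|g_j\|^{1/j}.
\end{equation}

\begin{lemma}\label{lm:nil}
Let $G$ be as above.
\begin{enumerate}[label=(\roman*)]
\item For fixed $g,t\in G$, we have $|t^{-n}gt^n|=o(n)$.
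\item Take $n$ elements of a fixed finite subset of $[G,G]$, and conjugate each by an element of length $O(n)$. The product of these conjugates has length $o(n)$.
\item There is $L$ such that, for $r\ge1$, each element of $B_G(r)$ is a product of at most $L$ powers of generators, with exponents at most $Lr$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the $V_j$-component is $O(n^{j-1})$. In (ii), the $V_j$-component of each conjugate is $O(n^{j-2})$, and it vanishes for $j=1$. In the Baker--Campbell--Hausdorff formula for the product, the brackets with $i$ entries contribute $O(n^in^{j-2i})$ to $V_j$. So the $V_j$-component is again $O(n^{j-1})$. Both points now follow from~\eqref{eq:gui}.

For (iii), argue by induction on $s$. The induction hypothesis reduces the problem to an element of length $O(r)$ in the last term of the lower central series. Such an element is a bounded product of powers $[a_1,\dots,a_s]^m$ of commutators of generators, with $m=O(r^s)$. Expand $m$ in base $\lceil r\rceil+1$, and use that the $s$-fold commutator is multilinear. Finite torsion in the quotients only adds a bounded number of factors.
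\end{proof}

The next lemma is known; see~\cite{Aus16,Can15} for stronger statements.

\begin{lemma}\label{lm:speed}
There is a constant $C_G$ with the following property. If $(g_n)$ is a stationary sequence in $G$ with $\mathbb E|g_1|<\infty$, then almost surely
\[
\lim_n\frac{|g_1\cdots g_n|}{n}\le C_G\lim_n\frac{\|\pi_G(g_1\cdots g_n)\|}{n}.
\]
\end{lemma}

\begin{proof}
We may assume that the sequence is ergodic. By the theorems of Kingman and Birkhoff, the two limits are then constants $\sigma$ and $v$.

Fix $k$, and group the terms into consecutive products $b_1,b_2,\dots$ of $k$ terms. Every $b\in G$ can be written $b=z(b)w(b)$ with $z(b)\in[G,G]$ and $|w(b)|\le C_G(\|\pi_G(b)\|+1)$. When $|b|$ exceeds a large threshold, we take $z(b)=1$ and $w(b)=b$ instead. Then $z$ takes finitely many values, and
\[
\mathbb E|w(b_1)|\le C_G\big(\mathbb E\|\pi_G(b_1)\|+1\big)+1.
\]
Almost surely $\sum_{i\le n}|w(b_i)|=O(n)$. Moving the factors $z(b_i)$ to the left and using Lemma~\ref{lm:nil}(ii), we get $|b_1\cdots b_n|\le\sum_{i\le n}|w(b_i)|+o(n)$. Hence $k\sigma\le\mathbb E|w(b_1)|$. Finally, $\frac1k\mathbb E\|\pi_G(b_1)\|\to v$ as $k\to\infty$.
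\end{proof}

\subsection{Couplings}\label{s:couplings}

\begin{definition}
A \emph{coupling} from $\Gamma$ to $\Lambda$ is a standard measure space $(\Omega,\mu)$ with commuting measure-preserving actions, of $\Lambda$ on the left and of $\Gamma$ on the right, and with subsets $X,Y$ of finite positive measure such that
\[
\Omega=\bigsqcup_{\lambda\in\Lambda}\lambda X=\bigsqcup_{\gamma\in\Gamma}Y\gamma.
\]
Its \emph{index} is $\ind(\Omega)=\mu(X)/\mu(Y)$.
\end{definition}

For $x\in X$ and $\gamma\in\Gamma$, write $x\gamma=c(x,\gamma)(x\cdot\gamma)$ with $c(x,\gamma)\in\Lambda$ and $x\cdot\gamma\in X$. This defines a measure-preserving right action of $\Gamma$ on $X$, and a \emph{cocycle}:
\[
c(x,\gamma\gamma')=c(x,\gamma)\,c(x\cdot\gamma,\gamma').
\]
The cocycle is $L^p$ if $\int_X|c(x,\gamma)|^p\,d\mu<\infty$ for all $\gamma$. It is enough to check this on generators.

Exchanging the two sides gives the \emph{reverse} coupling, of index $1/\ind(\Omega)$. We say that $\Omega$ is $L^p$ if its cocycle and that of its reverse are both $L^p$. The groups are then \emph{$L^p$ measure equivalent}. They are \emph{$L^p$ orbit equivalent} if they have free probability-preserving actions with the same orbits and with $L^p$ cocycles. Such actions yield an $L^p$ coupling with $X=Y$, hence of index $1$.

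If $\Lambda\le\Gamma$ has finite index, then $\Gamma$ itself is a coupling with bounded cocycles and index $[\Gamma:\Lambda]$. The composition of two $L^1$ couplings is $L^1$, and the indices multiply~\cite[Appendix~A]{BFS13}.

\section{Images of leaves}\label{s:leaves}

\subsection{Wreath products}

Let $M^{(H)}$ be the group of finitely supported maps $H\to M$, which we call \emph{colourings}. The group $M\wr H$ consists of the pairs $(\ell,h)\in M^{(H)}\times H$, with
\[
(\ell,h)(\ell',h')=(\ell\cdot h\ell',hh'),\qquad (h\ell')(p)=\ell'(h^{-1}p).
\]
We view $M^{(H)}$ and $H$ as subgroups, and we identify $M$ with the colourings supported at the identity. We use the generators of $M$ and those of $H$ to generate $M\wr H$. The cosets $\ell H$ are the \emph{leaves}.

For $\sigma=(\ell,h)$, let $\rad(\sigma)$ be the largest length of an element of $\supp(\ell)\cup\{h\}$. Then
\[
\rad(\sigma\sigma')\le\rad(\sigma)+\rad(\sigma'),\qquad \rad(\sigma)\le|\sigma|,\qquad \sum_{p\in H}|\ell(p)|\le|\sigma|.
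\]

In the rest of this section, $G$ and $H$ are finitely generated, torsion-free, nilpotent and not cyclic. We fix a coupling from $\Gamma=N\wr G$ to $\Lambda=M\wr H$, with $\mu(X)=1$, whose cocycle $c$ is $L^1$. By the cocycle identity, there is $C_0>0$ such that
\begin{equation}\label{eq:C0}
\int_X|c(x,\gamma)|\,d\mu\le C_0|\gamma|\qquad(\gamma\in\Gamma).
\end{equation}
For $g\in G$, we write $c(x,g)=(\ell(x,g),f(x,g))$. Note that $f$ is a cocycle with values in $H$.

\subsection{Drift}

\begin{proposition}\label{prop:drift}
There is a $G$-invariant measurable family $(A_x)_{x\in X}$ of homomorphisms from $G$ to the target of $\pi_H$ such that, for all $t\in G$ and almost every $x$,
\[
\lim_n\frac{\pi_Hf(x,t^n)}{n}=A_x(t)\qquad\text{and}\qquad\limsup_n\frac{\rad c(x,t^n)}{n}\le C_H\|A_x(t)\|.
\]
\end{proposition}

\begin{proof}
By Birkhoff's theorem, the first limit exists almost everywhere and in $L^1$. Call it $A_x(t)$. Fix $g\in G$ and put $k_n=t^{-n}gt^n$. Then
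\begin{equation}\label{eq:rung}
c(x,g)\,c(x\cdot g,t^n)=c(x,t^n)\,c(x\cdot t^n,k_n),\qquad \int_X|c(x\cdot t^n,k_n)|\,d\mu=o(n),
\end{equation}
by~\eqref{eq:C0} and Lemma~\ref{lm:nil}(i). Hence $A_{x\cdot g}(t)=A_x(t)$. So $x\mapsto A_x(t)$ is the conditional expectation of $\pi_Hf(\,\cdot\,,t)$ with respect to the $G$-invariant sets. The cocycle identity then shows that it is additive in $t$.

Integrability also gives $|c(x\cdot t^n,t)|=o(n)$ almost everywhere. The second assertion follows from this, from Lemma~\ref{lm:speed}, and from the bound
\[
\rad c(x,t^n)\le\max_{i<n}\big(|f(x,t^i)|+|c(x\cdot t^i,t)|\big).\qedhere
\]
\end{proof}

Each $A_x$ factors through $\pi_G$, so we also regard it as a linear map. Consider the $G$-invariant set
\[
X_0=\{x\in X: A_x\text{ has rank at least }2\}.
\]

\subsection{Leaf preservation}

\begin{proposition}\label{prop:leaf}
There is a measurable map $u\colon X_0\to M^{(H)}$ such that
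\[
c(x,g)\,u(x\cdot g)=u(x)\,f(x,g)\qquad(x\in X_0,\ g\in G).
\]
\end{proposition}

\begin{proof}
The set $X_0$ is a countable disjoint union of $G$-invariant pieces, on each of which $v=A_x(t)$ and $v'=A_x(t')$ are linearly independent for fixed $t,t'\in G$. We work on one piece.

The colourings $\ell(x,t^n)$ and $\ell(x,t^{n+1})$ differ only within distance $|c(x\cdot t^n,t)|=o(n)$ of $f(x,t^n)$. So they differ on a finite set of points $p$ with $\pi_H(p)=nv+o(n)$. It follows that $\ell(x,t^n)$ converges pointwise to a map $u_t(x)\colon H\to M$, and that:
\begin{itemize}
\item[$(*)$] for every $\varepsilon>0$, all but finitely many $p\in\supp u_t(x)$ are such that $\pi_H(p)$ is non-zero and makes an angle less than $\varepsilon$ with $v$.
\end{itemize}

Fix $g\in G$. Along a subsequence, the last factor in~\eqref{eq:rung} has length $o(n)$ almost everywhere. It then only modifies lamps $p$ with $\pi_H(p)=nv+o(n)$. Taking pointwise limits in~\eqref{eq:rung} gives
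\begin{equation}\label{eq:equiv}
\ell(x,g)\cdot f(x,g)u_t(x\cdot g)=u_t(x).
\end{equation}
The same statements hold for $t'$ and $v'$.

Let $\Delta(x)\subset H$ be the set where $u_t(x)$ and $u_{t'}(x)$ differ. By~\eqref{eq:equiv}, $\Delta(x)=f(x,g)\Delta(x\cdot g)$. Suppose that some $p\in H$ lies in $\Delta(x)$ for a set of $x$ of positive measure. By Poincar\'e recurrence, for almost every such $x$ we have $f(x,t^{-n})p\in\Delta(x)$ for infinitely many $n$. These points project to $-nv+o(n)$. This contradicts $(*)$ for $t$ and $t'$.

So $u_t(x)=u_{t'}(x)$. Since $v$ and $v'$ point in different directions, $(*)$ shows that this map has finite support. We take $u=u_t$, and~\eqref{eq:equiv} is the required identity.
\end{proof}

Define
\[
\Omega_0=\{h\,u(x)^{-1}x: h\in H,\ x\in X_0\}\subset\Omega .
\]
As a measure space, $\Omega_0$ is $H\times X_0$. It is invariant under $H$. By Proposition~\ref{prop:leaf} it is also invariant under $G$, which acts by $(h,x)g=(hf(x,g),x\cdot g)$. The next statement says that distinct leaves of $\Gamma$ are sent to distinct leaves of $\Lambda$.

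\begin{proposition}\label{prop:inj}
Assume that $\deg G=\deg H$. For almost every $\omega\in\Omega$, the set $\omega\Gamma\cap\Omega_0$ is empty or is a single $G$-orbit.
\end{proposition}

\begin{proof}
For $K\ge1$, let $X^K$ be the set of $x\in X_0$ such that $\|A_x(a)\|\le K$ for all generators $a$ of $G$. The sets $\Omega^K=H\times X^K$ are invariant under $G$ and $H$, and they increase to $\Omega_0$. So it suffices to prove the statement for each $\Omega^K$.

\smallskip

We first show that a fundamental domain $Z$ for the action of $G$ on $\Omega^K$ has finite measure. Proposition~\ref{prop:drift}, Lemma~\ref{lm:nil}(iii) and the cocycle identity provide a constant $C$ such that
\[
\eta(r)=\sup_{g\in B_G(r)}\mu\{x\in X^K:|f(x,g)|>Cr\}\longrightarrow0\qquad(r\to\infty).
\]
Fix $\rho$, and let $Z_\rho=Z\cap(B_H(\rho)\times X^K)$. The sets $Z_\rho g$, for $g\in B_G(r)$, are pairwise disjoint. Each lies in $B_H(Cr+\rho)\times X^K$ up to measure $|B_H(\rho)|\eta(r)$. Hence
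\[
\big(\mu(Z_\rho)-|B_H(\rho)|\eta(r)\big)\,|B_G(r)|\le|B_H(Cr+\rho)|.
\]
Letting $r\to\infty$ bounds $\mu(Z_\rho)$ independently of $\rho$. So $\mu(Z)<\infty$.

\smallskip

Let $k(\omega)$ be the number of $G$-orbits in $\omega\Gamma\cap\Omega^K$. This function is invariant under $\Gamma$ and $H$. It is finite almost everywhere, because $\int_Yk\,d\mu=\mu(Z)$.

Fix $\gamma\in\Gamma\setminus G$. A non-trivial element of the torsion-free group $G$ fixes no non-trivial colouring, so $G\cap\gamma G\gamma^{-1}=\{1\}$. For an integer $j$, consider the $H$-invariant set
\[
W=\{\omega\in\Omega^K:\omega\gamma\in\Omega^K,\ k(\omega)\le j\}.
\]
Within a $\Gamma$-orbit, a point $\omega$ is determined by the pair $(\omega G,\omega\gamma G)$. So $W$ meets each $\Gamma$-orbit in at most $j^2$ points, and $\mu(W)\le j^2\mu(Y)<\infty$. But $H$ is infinite and acts on $\Omega$ with a fundamental domain, so its invariant sets have measure $0$ or $\infty$. Thus $W$ is null for all $\gamma$ and $j$, which means that $k\le1$.
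\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{s:proof}

If $G_0\le G$ has index $i$, then $N^{(G)}\rtimes G_0\cong N^i\wr G_0$ has index $i$ in $N\wr G$, and $\delta(N^i)=i\,\delta(N)$. The same holds for $M\wr H$. By composition of couplings, we may therefore assume that $G$ and $H$ are torsion-free and nilpotent. After reversing $\Omega$ if necessary, we also assume that $\deg G\ge\deg H$. We keep the notation of Section~\ref{s:leaves}.

\smallskip

Let $r$ be a large integer. All asymptotic notation below refers to $r\to\infty$. We define three finite sets.
\begin{itemize}
\item $S=B_H(r)$.
\item $B=N$ if $N$ is finite, and $B=B_N(r/\log r)$ otherwise.
\item $D=M$ if $M$ is finite. Otherwise $D=B_M(R)$, where $r\log r\le R\le2r\log r$ is chosen so that the sphere of radius $R$ has $O(|D|/(r\log r))$ elements. Such a radius exists by the pigeonhole principle.
\end{itemize}
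If $N$ is infinite then $\log|B|\sim\delta(N)\log r$, and if $M$ is infinite then $\log|D|\sim\delta(M)\log r$.

Let $D^S$ be the set of colourings that are supported in $S$ and take values in $D$. Put
\[
\Theta=D^S\times S\subset\Lambda,\qquad e(\sigma)=\frac{|\{\lambda\in\Theta:\lambda\sigma\notin\Theta\}|}{|\Theta|}.
\]

\begin{claim}\label{cl:folner}
For every $\varepsilon>0$ there is $\kappa>0$ such that, for $r$ large, $e(\sigma)\le\varepsilon$ whenever $\rad(\sigma)\le\kappa r$ and $|\sigma|\le r\sqrt{\log r}$.
\end{claim}

\begin{claimproof}
Write $\sigma=(\ell,p)$ and $\lambda=(m,h)$. If $|h|\le(1-\kappa)r$, then $hp$ and $h\supp(\ell)$ lie in $S$. The proportion of such $h$ in $S$ tends to $(1-\kappa)^{\deg H}$. For such an $h$, the proportion of $m\in D^S$ with $m\cdot h\ell\notin D^S$ is $0$ if $M$ is finite. Otherwise it is at most $O(1/(r\log r))\sum_q|\ell(q)|=o(1)$.
\end{claimproof}

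We now turn to the compressed leaves. If $\deg G>\deg H$, set $X_*=X$ and $K_r=\sqrt r$. If $\deg G=\deg H$, set $X_*=X\setminus X_0$ and $K_r=K$, where $K\ge1$ is an arbitrary constant. We call a point $\omega\in\Theta X$ \emph{compressed} if
\[
|\omega G\cap\Theta X|\ge K_r|S|.
\]
For $\omega=\lambda x$, the left-hand side is the number of $g\in G$ with $\lambda c(x,g)\in\Theta$. Note that $\mu(\Theta X)=|\Theta|$.

\begin{claim}\label{cl:compress}
The points of $\Theta X_*$ that are not compressed form a set of measure $o(|\Theta|)$.
\end{claim}

\begin{claimproof}
Fix $\varepsilon>0$, take $\kappa$ from Claim~\ref{cl:folner}, and put $\kappa'=\varepsilon\kappa/(2C_0)$. By~\eqref{eq:C0} and Markov's inequality,
\begin{equation}\label{eq:markov}
\mu\{x:|c(x,b)|>\kappa r/2\}\le\varepsilon\qquad\text{for all }b\in B_G(\kappa'r).
\end{equation}
We will find sets $P_x\subset G$, for $x\in X_*$, such that
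\begin{equation}\label{eq:P}
|P_x|\ge2K_r|S|\qquad\text{and}\qquad\int_{X_*}\frac1{|P_x|}\sum_{g\in P_x}e(c(x,g))\,d\mu\le2\varepsilon+o(1).
\end{equation}
This is enough. Indeed, if $\lambda x$ is not compressed, then $\lambda c(x,g)\notin\Theta$ for at least half of the $g\in P_x$. By~\eqref{eq:P}, such points have measure at most $(4\varepsilon+o(1))|\Theta|$.

\smallskip

If $\deg G>\deg H$, then $P_x=B_G(\kappa'r)$ satisfies~\eqref{eq:P} for large $r$, by~\eqref{eq:markov} and Claim~\ref{cl:folner}.

\smallskip

Suppose now that $\deg G=\deg H$. Choose an integer $J$ such that $J|B_G(\kappa'r)|\ge2K|S|$ for all large $r$. For $x\in X_*$, the linear map $A_x$ has rank at most $1$ on a space of dimension at least $2$, so it has a kernel. Rational directions are dense, so there is $t=t(x)\in G$ with
\[
\pi_G(t)\ne0\qquad\text{and}\qquad C_H\|A_x(t)\|\le\frac{\kappa}{12J\kappa'}\|\pi_G(t)\|.
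\]
We take the first such $t$ in a fixed enumeration of $G$, so that $t(x)$ is $G$-invariant. Put
\[
n=\big\lceil3\kappa'r/\|\pi_G(t)\|\big\rceil,\qquad P_x=\bigcup_{i=1}^Jt^{in}B_G(\kappa'r).
\]
These $J$ balls have disjoint images under $\pi_G$, so $|P_x|\ge2K|S|$.

By Proposition~\ref{prop:drift} and Birkhoff's theorem, for almost every $x$ and each $i\le J$,
\[
\rad c(x,t^{in})\le\kappa r/4+o(r)\qquad\text{and}\qquad|c(x,t^{in})|=O(r).
\]
The map $x\mapsto x\cdot t^{in}$ preserves the measure on $X_*$, because $t$ and $n$ are $G$-invariant functions of $x$. We may thus apply~\eqref{eq:markov} to the second factor of $c(x,t^{in}b)=c(x,t^{in})c(x\cdot t^{in},b)$. We find that $c(x,t^{in}b)$ satisfies the assumptions of Claim~\ref{cl:folner} outside a set of measure $\varepsilon+o(1)$, uniformly in $i$ and $b$. This gives~\eqref{eq:P}.
\end{claimproof}

We can now compare the sizes of the two families of colourings. Let $\chi=0$ if $X_*$ has full measure in $X$, and $\chi=1$ otherwise.

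\begin{claim}\label{cl:count}
For every $\varepsilon>0$, we have
\[
(1-2\varepsilon-o(1))\log|B|\le\Big(\chi\,\mu(Y)+\frac1{K_r}\Big)\log|D|.
\]
\end{claim}

\begin{claimproof}
Choose a finite set $\Sigma\subset\Gamma$ such that $X'=X\cap Y\Sigma$ has measure at least $1-\varepsilon$. Let $E$ be the set of points $\lambda x$, with $\lambda\in\Theta$ and $x\in X'$, that satisfy one of the following conditions:
\begin{enumerate}[label=(\alph*)]
\item $x\notin X_*$ and $\lambda u(x)\in\Theta$;
\item $x\in X_*$ and $\lambda x$ is compressed.
\end{enumerate}
By Claim~\ref{cl:folner}, $e(u(x))\to0$ for each $x\in X_0$. Together with Claim~\ref{cl:compress}, this gives $\mu(\Theta X\setminus E)\le(\varepsilon+o(1))|\Theta|$.

For $\omega\in E$, let $\nu(\omega)$ be the number of $a\in B$ with $\omega a\in E$. We estimate $\int_E\log\nu\,d\mu$ from both sides.

\smallskip

\emph{Lower bound.} By~\eqref{eq:C0}, $\int_X|c(x,a)|\,d\mu=o(r)$ uniformly in $a\in B$. So Claim~\ref{cl:folner} gives $\int_Xe(c(x,a))\,d\mu=o(1)$, uniformly as well. Since $\omega\mapsto\omega a$ preserves $\mu$, we get
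\[
\mu\{\omega\in E:\omega a\in E\}\ge(1-2\varepsilon-o(1))|\Theta|.
\]
We have $1\le\nu\le|B|$, so $\log\nu\ge\frac{\nu-1}{|B|-1}\log|B|$ by concavity. Averaging over $a\in B\setminus\{1\}$ yields
\begin{equation}\label{eq:lower}
\int_E\log\nu\,d\mu\ge(1-2\varepsilon-o(1))\,|S|\,|D|^{|S|}\log|B|.
\end{equation}

\emph{Entropy.} For $y\in Y$, let $E_y=\{\gamma\in\Gamma:y\gamma\in E\}$, and let $\mathcal C_y\subset N^{(G)}$ be the set of colourings of the elements of $E_y$. Thus $|\mathcal C_y|$ is the number of $G$-orbits in $y\Gamma$ that meet $E$. A $\Gamma$-orbit meets each set $\lambda X'$ in at most $|\Sigma|$ points. Hence, whenever $\mathcal C_y$ is non-empty,
\begin{equation}\label{eq:log}
\log|\mathcal C_y|\le\log(|\Sigma||\Theta|)=(1+o(1))|S|\log|D|.
\end{equation}

Let $\gamma=(m,g)\in E_y$. At least $\nu(y\gamma)$ elements of $\mathcal C_y$ agree with $m$ outside $g$. Now let $\mathbf m$ be uniformly distributed in $\mathcal C_y$. The chain rule for Shannon entropy gives Han's inequality~\cite{Han78}:
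\[
\sum_{g\in G}\operatorname{Ent}\big(\mathbf m(g)\,\big|\,\mathbf m|_{G\setminus\{g\}}\big)\le\operatorname{Ent}(\mathbf m)=\log|\mathcal C_y|.
\]
The term indexed by $g$ is the average, over $m\in\mathcal C_y$, of the logarithm of the number of elements of $\mathcal C_y$ that agree with $m$ outside $g$. Therefore
\begin{equation}\label{eq:han}
\int_E\log\nu\,d\mu=\int_Y\sum_{\gamma\in E_y}\log\nu(y\gamma)\,d\mu\le\int_Y|\mathcal C_y|\log|\mathcal C_y|\,d\mu.
\end{equation}

\emph{Counting leaves.} Points of type (a) only occur if $\chi=1$, and then $\deg G=\deg H$. Such a point $\lambda x=\lambda u(x)\cdot u(x)^{-1}x$ lies in $m\Omega_0$ for some $m\in D^S$. By Proposition~\ref{prop:inj}, $y\Gamma\cap m\Omega_0$ contains at most one $G$-orbit. So points of type (a) account for at most $|D|^{|S|}$ elements of $\mathcal C_y$.

Points of type (b) account for at most $|y\Gamma\cap\Theta X|/(K_r|S|)$ elements. Since $\int_Y|y\Gamma\cap\Theta X|\,d\mu=|\Theta|$, we obtain
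\begin{equation}\label{eq:leaves}
\int_Y|\mathcal C_y|\,d\mu\le\Big(\chi\,\mu(Y)+\frac1{K_r}\Big)|D|^{|S|}.
\end{equation}
Combining \eqref{eq:lower}--\eqref{eq:leaves} and dividing by $|S||D|^{|S|}$ proves the claim.
\end{claimproof}

If $\deg G>\deg H$, then $\chi=0$ and $K_r=\sqrt r$. The right-hand side of Claim~\ref{cl:count} then tends to $0$, whereas $|B|\ge2$. This is impossible, so $\deg G=\deg H$. In particular, Claim~\ref{cl:count} applies both to $\Omega$ and to its reverse.

As $\varepsilon$ and $K$ are arbitrary, and $\mu(X)=1$, we get
\[
\limsup_{r\to\infty}\frac{\log|B|}{\log|D|}\le\frac{\chi}{\ind(\Omega)}.
\]
Hence $M$ is infinite if $N$ is, and the converse holds by symmetry. So the left-hand side equals $\delta(N)/\delta(M)$. It follows that $\chi=1$ and $\ind(\Omega)\le\delta(M)/\delta(N)$. The reverse coupling gives the opposite inequality. This proves (i).

\smallskip

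Since $\chi=1$, the set $\Omega_0$ has positive measure. We check that it is an $L^1$ coupling from $G$ to $H$. The set $\{1\}\times X_0$ is a fundamental domain for $H$. The associated cocycle is $f$, which is $L^1$.

If $y\in Y$ and $y\Gamma$ meets $\Omega_0$, then Proposition~\ref{prop:inj} gives a unique colouring $m(y)\in N^{(G)}$ with $y\,m(y)\in\Omega_0$. These points form a fundamental domain for $G$, of measure at most $\mu(Y)$. Let $h\in H$, and write $hy=y'\gamma$ with $y'\in Y$. Then
\[
h\,y\,m(y)=y'm(y')\cdot m(y')^{-1}\gamma\,m(y).
\]
The last factor lies in $G$, so it is the projection of $\gamma$ to $G$. Its length is at most $|\gamma|$, which is an integrable function of $y$. This proves (ii). \qed

\section{Applications and constructions}\label{s:appl}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Compose the orbit equivalence with the couplings given by the two inclusions. The result is an $L^1$ coupling of index $[N\wr G:\Gamma_1]/[M\wr H:\Lambda_1]$, and Theorem~\ref{thm:A} applies.
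\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We use three known results on finitely generated groups.
\begin{itemize}
\item Two $L^1$ measure equivalent groups of polynomial growth have biLipschitz asymptotic cones~\cite[Theorem~1.1]{Aus16}, and hence isomorphic Carnot groups~\cite{Pan89}.
\item Two infinite groups of polynomial growth with isomorphic Carnot groups are $L^1$ orbit equivalent~\cite[Theorem~1.4 and Section~8]{DLT25}.
\item If $N,M$ are $L^1$ orbit equivalent and $G,H$ are $L^1$ orbit equivalent, then so are $N\wr G$ and $M\wr H$~\cite[Section~7]{DKLMT22}; see also~\cite{CD26}.
\end{itemize}
An orbit equivalence has index $1$. So conditions (i) and (ii) are necessary, by Theorem~\ref{thm:A} and the first result.

Conversely, finite groups of the same order are orbit equivalent, and infinite virtually abelian groups of growth degree $n$ all have Carnot group $\R^n$. So the conditions are sufficient, by the other two results.
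\end{proof}

For Theorem~\ref{thm:D}, we need to convert colourings from one alphabet to another in such a way that changing one lamp has only a local effect. Put $\theta=\log|F|$ and $\theta'=\log|F'|$. The \emph{source tiles} are the intervals $[j\theta,(j+1)\theta)$, $j\in\Z$, and they carry colours from $F$. A \emph{target tiling} is a tiling of $\R$ by half-open intervals of length $\theta'$, which carry colours from $F'$. In both cases, a union of tiles of total length $L$ has exactly $e^L$ colourings.

In the rest of this section, colourings may have infinite support. Spaces of colourings carry the uniform product measure.

\begin{proposition}\label{prop:code}
There is a probability space of \emph{frames} $\zeta$, on which translation by $\theta$ acts preserving the measure, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Each frame determines a target tiling, and a measure-preserving isomorphism $\alpha_\zeta$ from source colourings to target colourings. Both depend measurably and equivariantly on $\zeta$.
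\item Change a random source colouring at the tile $[0,\theta)$. Then its image under $\alpha_\zeta$ only changes in an interval $[-\rho,\rho]$, where $\rho$ has finite moments of all orders.
\item The same holds for $\alpha_\zeta^{-1}$ and for the target tiles whose left endpoint lies in $[0,\theta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Frames.} Fix an integer $L$ with $L\theta\ge\max(1,\theta')$, and put $w(j)=L\theta(j+1)^2$. Let $z\notin\Z$ be a $2$-adic integer, let $v_2$ be the $2$-adic valuation, and put $w_i=w(v_2(z+i))$ for $i\in\Z$.

A frame consists of such a $z$, a target tiling, and points $s_i\in\theta\Z$ with
\[
s_i-s_{i-1}=w_{i-1}+3w_i,\qquad s_0\le0<s_1.
\]
We draw $z$ with a density proportional to $w_0+3w_1$ with respect to Haar measure. We then draw the position of $[0,\theta)$ uniformly among the source tiles in $[s_0,s_1)$. The target tiling is uniform and independent of these choices. This is the product of a Kakutani tower over the odometer with a circle. Translation by $\theta$, followed by reindexing, therefore preserves the law. The variables $w_i$ have moments of all orders, bounded uniformly in $i$.

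Let $t_i$ be the last endpoint of a target tile with $t_i\le s_i-w_i$. Then
\[
s_i-t_i\ge w_i\qquad\text{and}\qquad t_i-s_{i-1}\ge w_{i-1}+w_i.
\]
From now on the frame is fixed. All choices below are made by lexicographic rules, so they are measurable and commute with translations.

\smallskip

\emph{An approximate change of base.} Let $\mathcal X_i$ be the set of source colourings of $[s_{i-1},s_i)$, and $\mathcal Y_i$ the set of target colourings of $[t_{i-1},t_i)$. Take sets $\mathcal T_i$ and $\mathcal K_i$ of cardinalities $\lfloor e^{t_i-s_{i-1}}\rfloor$ and $\lfloor e^{s_i-t_i}\rfloor$. Fix injections, which we treat as inclusions,
\[
\mathcal T_i\times\mathcal K_i\subset\mathcal X_i,\qquad\mathcal K_i\times\mathcal T_{i+1}\subset\mathcal Y_{i+1}.
\]
Each misses a proportion at most $2e^{-w_i}$ of the larger set. For $a<b$, put
\[
\mathcal A_{a,b}=\mathcal X_{a+1}\times\dots\times\mathcal X_{b-1}\times\mathcal T_b,\qquad
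\mathcal B_{a,b}=\mathcal T_{a+1}\times\mathcal Y_{a+2}\times\dots\times\mathcal Y_b.
\]
For $a<m<b$, we then have
\[
\mathcal A_{a,m}\times\mathcal K_m\times\mathcal A_{m,b}\subset\mathcal A_{a,b},\qquad
\mathcal B_{a,m}\times\mathcal K_m\times\mathcal B_{m,b}\subset\mathcal B_{a,b}.
\]

\emph{Correcting the errors.} An \emph{interval of level $j$} is an interval $I=[a,b]$ with $b=a+2^j$ and $v_2(z+a)\ge j$. For such an interval, $w_a,w_b\ge w(j)$. So the cardinalities of $\mathcal A_I$ and $\mathcal B_I$ both lie between $(1-e^{-w(j)})e^{t_b-s_a}$ and $e^{t_b-s_a}$.

We define bijections $\beta_I$ from a subset of $\mathcal A_I$ to a subset of $\mathcal B_I$, by induction on the level. At level $0$, $\beta_I$ is the identity of $\mathcal T_b$. If $I$ has halves $[a,m]$ and $[m,b]$, then $\beta_I$ is an extension of $\beta_{a,m}\times\mathrm{id}_{\mathcal K_m}\times\beta_{m,b}$ whose domain has $\min(|\mathcal A_I|,|\mathcal B_I|)$ elements.

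Let $\xi\in\prod_i\mathcal X_i$. Call $I=[a,b]$ \emph{good} if $\xi_b\in\mathcal T_b\times\mathcal K_b$ and the resulting element $\xi|_I\in\mathcal A_I$ lies in the domain of $\beta_I$. An interval of level $j$ fails to be good with probability at most $3e^{-w(j)}$.

Fix an index $i$, and let $I_j=[a,b]$ be the interval of level $j$ with $a<i\le b$. These intervals exhaust $\Z$, because $z\notin\Z$. Let $J(\xi)$ be the least $j$ such that both halves of $I_{j'+1}$ are good for all $j'\ge j$. Then, for an absolute constant $C$,
\begin{equation}\label{eq:tail}
\mathbb P(J\ge j)\le Ce^{-j^2}.
\end{equation}
For $j\ge J(\xi)$, the word $\beta_{I_{j+1}}(\xi|_{I_{j+1}})$ extends $\beta_{I_j}(\xi|_{I_j})$. These words therefore define an element $\alpha_\zeta(\xi)\in\prod_k\mathcal Y_k$. It does not depend on $i$, and it satisfies
\begin{equation}\label{eq:alpha}
\alpha_\zeta(\xi)|_{I_j}=\beta_{I_j}(\xi|_{I_j})\qquad(j\ge J(\xi)).
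\end{equation}
Here the restriction to $\mathcal B_I$ is defined in the same way as the restriction to $\mathcal A_I$.

The law of the right-hand side of~\eqref{eq:alpha} is within $O(e^{-w(j)})$ of the uniform law, in total variation. So $\alpha_\zeta$ preserves the measure. The same construction with the maps $\beta_I^{-1}$ gives a measure-preserving map in the other direction. By~\eqref{eq:alpha}, the two maps are inverse to each other. This proves (i).

\smallskip

\emph{Locality.} Let $\xi'$ be obtained from $\xi$ by multiplying the colour of one tile of $\mathcal X_i$ by a fixed element of $F$. Then $\xi'$ is also uniform. Put $j=\max(J(\xi),J(\xi'))$ and $I_j=[a,b]$.

At each later stage, the half that is added has the same input for $\xi$ and $\xi'$. The added coordinate in $\mathcal K_m$ is also the same, unless $m=i=b$. So $\alpha_\zeta(\xi)$ and $\alpha_\zeta(\xi')$ agree outside $\mathcal Y_{a+1},\dots,\mathcal Y_{b+1}$. In the same way, a change in $\mathcal Y_i$ only affects the preimage in $\mathcal X_a,\dots,\mathcal X_b$, where $[a,b]$ is now defined from the target colourings.

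The tiles considered in (ii) and (iii) correspond to $i\in\{1,2\}$. We may therefore take $\rho=4\sum_{|k|\le2^j+3}w_k$. For fixed $j$, the $p$-th moment of this sum is $O(2^{jp})$. As~\eqref{eq:tail} holds conditionally on the frame, $\mathbb E\rho^p=O\big(\sum_je^{-j^2}2^{jp}\big)$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Use the same frame $\zeta$ on each line $\R\times\{v\}$, $v\in\Z^{d-1}$, and apply $\alpha_\zeta$ line by line. The source tiles are now indexed by $\Z^d$, and $\Z^d$ acts simply transitively on the target tiles. By Proposition~\ref{prop:code}, after discarding a null set, two source colourings differ at finitely many tiles if and only if their images do.

Let $\Omega$ be the set of tuples $(\zeta,\xi,\eta,\tau)$, where $\xi$ is a source colouring, $\eta$ is a target colouring that differs from $\alpha_\zeta(\xi)$ at finitely many tiles, and $\tau$ is a target tile. We give it the law of $(\zeta,\xi)$ times the counting measure in $(\eta,\tau)$.

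The group $F'\wr\Z^d$ acts as a lamplighter standing at $\tau$: its generators move $\tau$, or multiply $\eta(\tau)$ by an element of $F'$. The generators of $F\wr\Z^d$ translate the whole tuple by one source tile or by one line, or they multiply the colour of $\xi$ at the origin by an element of $F$. The two actions commute and preserve the measure.

Let $X$ be the set where $\eta=\alpha_\zeta(\xi)$ and $\tau$ contains the origin. Let $Y$ be the set where $\eta=\alpha_\zeta(\xi)$ and the left endpoint of $\tau$ lies in $[0,\theta)\times\{0\}$. These are fundamental domains for $F'\wr\Z^d$ and $F\wr\Z^d$ respectively, of measures $1$ and $\theta/\theta'$.

On the generators of $\Z^d$, both cocycles are bounded. On a lamp generator, each cocycle only changes lamps in a segment of length $O(\rho)$ around the lamplighter, so it has length $O(\rho)$. By Proposition~\ref{prop:code}, the coupling is $L^p$ for all $p<\infty$.
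\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:E}]
Put $\Gamma=F\wr\Z^d$. An $L^1$ orbit equivalence between $\Gamma$ and $\Gamma\times F$ would give an $L^1$ coupling from $\Gamma$ to itself of index $|F|$. Theorem~\ref{thm:A} excludes this.

For $p<1$, let $Z$ be the product of $d$ copies of the $2$-adic integers. The group $\Gamma$ acts freely on $Z\times F^{\Z^d}$, where $\Z^d$ acts diagonally and $F$ acts on the colour at the origin. Likewise $\Gamma\times F$ acts freely on $Z\times F^{\Z^d}\times F$.

A point $z\in Z$ determines nested partitions of $\Z^d$ into cubes of side $2^j$. For $j\ge1$, take the cube of side $2^j$ that contains the origin, and let $q_j$ be its lowest corner plus $2^{j-1}e_1$. The points $q_j$ are distinct. Define a measure-preserving bijection $\Psi(z,\xi,a)=(z,\xi')$ by
\[
\xi'(q_1)=a,\qquad\xi'(q_{j+1})=\xi(q_j),\qquad\xi'=\xi\text{ elsewhere}.
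\]

Suppose that the lamplighter moves to a neighbouring site. Let $J$ be the first level at which the two sites share a cube, so that $\mathbb P(J>j)=2^{-j}$. The two sequences $(q_j)$ agree from $J$ on. So $\Psi$ and $\Psi^{-1}$ turn this move into an element of length $O(2^J)$.

A change of colour at the origin becomes an element of bounded length, unless the origin is some $q_j$. That event has probability $2^{-jd}$, and the length is then $O(2^j)$. A change of $a$ becomes an element of bounded length.

Thus $\Psi$ is an orbit equivalence. Its cocycles are $L^p$ because $\sum_j2^{j(p-1)}<\infty$.
\end{proof}

\section{Comments and questions}\label{s:questions}

Virtually cyclic bases must be excluded from Theorem~\ref{thm:A}. In $\Z/2\Z\wr\Z$, the elements with an even number of lit lamps form a subgroup of index $2$ that is isomorphic to the whole group. In our proof, the assumption guarantees that a drift of rank at most $1$ has a kernel.

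\smallskip

Theorem~\ref{thm:C} covers all the other bases of polynomial growth, but the construction behind Theorem~\ref{thm:D} stretches one coordinate of $\Z^d$.

\begin{question}
Let $F,F'$ be non-trivial finite groups, and let $G$ be an infinite finitely generated nilpotent group. Are $F\wr G$ and $F'\wr G$ always $L^1$ measure equivalent?
\end{question}

Our count only sees the growth degree of an infinite lamp group. This is why Theorem~\ref{thm:C} is restricted to virtually abelian lamps.

\begin{question}
Let $\mathrm{Heis}$ be the integral Heisenberg group. Are $\mathrm{Heis}\wr\Z^2$ and $\Z^4\wr\Z^2$ integrably orbit equivalent?
\end{question}

Finally, the dichotomy between preserved and compressed leaves relies on the polynomial growth of the bases.

\begin{question}
Let $F$ be a non-trivial finite group, and let $G$ be a finitely generated one-ended amenable group. Does every $L^1$ coupling from $F\wr G$ to itself have index $1$?
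\end{question}

\begin{thebibliography}{DKLMT22}
\small
\bibitem[Aus16]{Aus16} T.~Austin, \emph{Integrable measure equivalence for groups of polynomial growth}, with an appendix by L.~Bowen, Groups Geom. Dyn. 10 (2016).
\bibitem[BFS13]{BFS13} U.~Bader, A.~Furman and R.~Sauer, \emph{Integrable measure equivalence and rigidity of hyperbolic lattices}, Invent. Math. 194 (2013).
\bibitem[Bur26]{Bur26} D.~Burago, \emph{Quasi-isometric lattices that are not bi-Lipschitz equivalent}, arXiv:2611.39122.
\bibitem[Can15]{Can15} M.~Cantrell, \emph{Differentiability of integrable measurable cocycles between nilpotent groups}, preprint (2015).
\bibitem[CD26]{CD26} C.~Correia and V.~Dumoncel, \emph{On quantitative orbit equivalence for lamplighter-like groups}, arXiv:2604.14945.
\bibitem[DKLMT22]{DKLMT22} T.~Delabie, J.~Koivisto, F.~Le Ma\^itre and R.~Tessera, \emph{Quantitative measure equivalence between amenable groups}, Ann. H. Lebesgue 5 (2022).
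\bibitem[DLT25]{DLT25} T.~Delabie, C.~Llosa Isenrich and R.~Tessera, \emph{$L^p$ measure equivalence of nilpotent groups}, arXiv:2505.17865.
\bibitem[DPT10]{DPT10} Y.~Dodis, M.~P\u{a}tra\c{s}cu and M.~Thorup, \emph{Changing base without losing space}, Proceedings of STOC 2010.
\bibitem[Dum25]{Dum25} V.~Dumoncel, \emph{Quasi-isometric rigidity for lamplighters with lamps of polynomial growth}, arXiv:2502.01849.
\bibitem[Dym10]{Dym10} T.~Dymarz, \emph{Bilipschitz equivalence is not equivalent to quasi-isometric equivalence for finitely generated groups}, Duke Math. J. 154 (2010).
\bibitem[Ers03]{Ers03} A.~Erschler, \emph{On isoperimetric profiles of finitely generated groups}, Geom. Dedicata 100 (2003).
\bibitem[Gab00]{Gab00} D.~Gaboriau, \emph{Co\^ut des relations d'\'equivalence et des groupes}, Invent. Math. 139 (2000).
\bibitem[GT24]{GT24} A.~Genevois and R.~Tessera, \emph{Asymptotic geometry of lamplighters over one-ended groups}, Invent. Math. 238 (2024).
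\bibitem[Gro81]{Gro81} M.~Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES 53 (1981).
\bibitem[Gui73]{Gui73} Y.~Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France 101 (1973).
\bibitem[Han78]{Han78} T.~S.~Han, \emph{Nonnegative entropy measures of multivariate symmetric correlations}, Inform. and Control 36 (1978).
\bibitem[KV83]{KV83} V.~Kaimanovich and A.~Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. 11 (1983).
\bibitem[KS79]{KS79} M.~Keane and M.~Smorodinsky, \emph{Bernoulli schemes of the same entropy are finitarily isomorphic}, Ann. of Math. 109 (1979).
\bibitem[OW80]{OW80} D.~Ornstein and B.~Weiss, \emph{Ergodic theory of amenable group actions. I: The Rohlin lemma}, Bull. Amer. Math. Soc. 2 (1980).
\bibitem[Pan83]{Pan83} P.~Pansu, \emph{Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es}, Ergodic Theory Dynam. Systems 3 (1983).
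\bibitem[Pan89]{Pan89} P.~Pansu, \emph{M\'etriques de Carnot-Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. 129 (1989).
\end{thebibliography}

\end{document}
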